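\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{algorithm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}_{\geq 0}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\textup{OPT}}
\newcommand{\ALG}{\textup{ALG}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\Top}{\operatorname{Top}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ones}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Tight Bounds for Online Generalized Scheduling\\ with Convex Objectives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
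\noindent In Online Generalized Scheduling, $n$ arriving jobs are assigned to $m$ unrelated machines. Each machine measures its load by a symmetric norm, and a convex function $f$ aggregates the loads. The problem contains Set Cover and Load Balancing. Kesselheim, Molinaro, Patton, and Singla (FOCS 2025) gave integral algorithms with competitive ratio $O(p^2\log^2 m\log n\log\log n)^p$ when $f$ is $p$-bounded, and $O(\log^2 m\log n)$ when $f$ is a symmetric norm.

\medskip
\noindent We improve both ratios, and prove lower bounds against randomized algorithms with unlimited computation.
\begin{enumerate}
\item For $p$-bounded $f$ we obtain the ratio $O(p\log m\log n)^p$. When $m$ and $n$ are polynomially related, this is optimal up to the constant in the base, for every $p$ up to a fixed power of $\min\{m,n\}$.
\item For symmetric norms we obtain the ratio $O(\log^{3/2}m\log n)$. The exponent is optimal: for $m=n$, every algorithm has ratio at least $\log^{5/2-o(1)}n$.
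\end{enumerate}

\noindent Our algorithms repeatedly schedule a constant fraction of the remaining jobs within an enlarged budget. Our lower bounds already hold for Set Cover. They combine many set cover instances through hashing, in such a way that the online costs add up while the offline costs mostly do not.
\end{abstract}

\section{Introduction}

Online Set Cover and Online Load Balancing are well understood under their classical objectives. The best competitive ratio is about $\log m\cdot\log n$ for the total cost of a cover \cite{AAABN09,Kor04,Lev26}, and it is $\Theta(\log m)$ for the makespan \cite{ANR95,AAFPW97}. Much less is known when the objective is a general convex function. For functions with monotone gradients and growth of order $p$, Azar et al.\ \cite{ABC16} obtained the ratio $O(p\log m)^p$ for fractional covering. Their solution cannot simply be rounded, because the natural relaxation has a polynomial integrality gap.

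Kesselheim, Molinaro, Patton, and Singla \cite{KMPS25} avoided the relaxation and gave integral algorithms for a common generalization of the two problems, called Online Generalized Scheduling. Their guarantees exceed the ratio of linear Set Cover by several factors, which leads to the following question.
\begin{quote}
\emph{How much must an integral online algorithm lose, beyond the $\log m\cdot\log n$ of Set Cover, when the objective is a convex function or a symmetric norm?}
\end{quote}
We answer it for polynomially related $m$ and $n$. Growth of order $p$ costs a factor $\Theta(p)$ in the $p$th root of the objective. A symmetric norm costs a factor $(\log m)^{1/2\pm o(1)}$.

\subsection{Model and Results}

The offline version of the following problem is due to Deng, Li, and Rabani \cite{DLR23}.

\begin{definition}[Online Generalized Scheduling]
There are $m\ge2$ machines and $n\ge2$ jobs. On arrival, job $j$ reveals a size $p_{ij}\in[0,\infty]$ for each machine $i$, and is irrevocably assigned to a machine on which its size is finite. The load $\Lambda_i$ of machine $i$ is the value of a function $\phi_i$ on the multiset of sizes of its jobs. The goal is to minimize $f(\Lambda)$ for a monotone convex function $f:\Rp^m\to\Rp$.
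\end{definition}

The algorithm knows $n$, $f$, and the $\phi_i$ in advance. It is $\beta$-competitive if $\E f(\Lambda)\le\beta\cdot\OPT$ on every fixed job sequence. Logarithms are in base $2$.

We call $\phi_i$ a \emph{symmetric load function} if $\phi_i(\varnothing)=0$, it does not decrease when a size is added or increased, and $\phi_i(P\uplus P')\le\phi_i(P)+\phi_i(P')$. Every symmetric norm (one that is invariant under permutations and sign changes) is an example. So is the facility location cost, which is $c_i+\sum_{x\in P}x$ for nonempty $P$. Set Cover is the case where $\phi_i$ is the $\ell_\infty$ norm and $p_{ij}\in\{c_i,\infty\}$. In \cite{KMPS25} a job may have several possible sizes on a machine; with symmetric load functions one can always take the smallest.

\paragraph{Convex Objectives.} A monotone, differentiable, convex function $f$ is \emph{$p$-bounded}, for $p\ge1$, if $\nabla f$ is monotone and $\langle\nabla f(y),y\rangle\le p f(y)$ for all $y$. The main theorem of \cite{KMPS25} gives the ratio $O(p^2\log^2m\log n\log\log n)^p$ for such $f$ and symmetric machine norms. We remove a factor $p\log m\log\log n$ from the base.

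\begin{theorem}\label{thm:p-upper}
Online Generalized Scheduling with a $p$-bounded function $f$ and symmetric load functions has an $O(p\cdot\log m\cdot\log n)^p$-competitive algorithm.
\end{theorem}

This also improves the results of \cite{KMPS25} for Non-metric Facility Location, where their ratio was the same as above, and for Set Cover, where it was $O(p^2\log m\log n\log\log n)^p$. All three remaining factors are needed simultaneously.

\begin{theorem}\label{thm:p-lower}
Let $m,n$ be sufficiently large with $\log^5n\le m\le2^{n^{1/4}}$, and let $1\le p\le\min\{m,n\}^{1/11}$. There is a $p$-bounded function $f$ for which every randomized algorithm for Online Set Cover with cost $f$ has competitive ratio
\[
\Omega\Big(p\cdot\log m\cdot\max\Big\{\log\min\{m,n\},\ \frac{\log n}{\log\log n}\Big\}\Big)^p .
\]
\end{theorem}

Within this range, the optimal ratio is therefore $\Theta(p\log m\log n)^p$ whenever $m\ge n^{\Omega(1)}$. For smaller $m$ we leave a gap of at most $O(\log\log n)$ in the base. This gap comes from linear Set Cover alone, since we show that any hard distribution for the linear problem can be amplified by a factor $\Omega(p)$ (Lemma~\ref{lem:amplify}). The function $f^{1/p}$ in the proof is an $\ell_p$ norm of linear costs, and the proof bounds its expectation as well. Hence the $O(p\log m\log n)$ ratio of \cite[Theorem 1.3]{KMPS25} for Set Cover with such norms is tight too.

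Symmetry cannot be dropped from Theorem~\ref{thm:p-upper}. With arbitrary monotone machine norms, the ratio is polynomial in $n$ even for two machines and linear $f$ (Remark~\ref{rem:asym}).

\paragraph{Norm Objectives.} Most symmetric norms do not have monotone gradients and need a separate treatment. For them, \cite[Theorem 1.5]{KMPS25} gives the ratio $O(\log^2m\log n)$, and $O(\log m\log n)$ for $\ell_p$ and Top-$k$ norms.

\begin{theorem}\label{thm:sym-upper}
Online Generalized Scheduling with a symmetric norm $f$ and symmetric load functions has an $O\big(\sqrt{\log\min\{m,n\}}\cdot\log m\cdot\log n\big)$-competitive algorithm.
\end{theorem}

When machine loads are sums of sizes, Chen, Im, and Sirri \cite{CIS26} recently obtained the ratio $O(\log m)$ for every symmetric norm, matching the makespan. One might therefore expect $O(\log m\log n)$ in the general problem. This is false, and the exponent $1/2$ above is the right one.

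\begin{theorem}\label{thm:sym-lower}
For every sufficiently large $m=n$, there are set costs and a symmetric norm $f$ for which every randomized algorithm for Online Set Cover has competitive ratio at least
\[
\log^{5/2}n\cdot2^{-O((\log\log n)^{2/3}\log\log\log n)}=\log^{5/2-o(1)}n .
\]
\end{theorem}

Neither lower bound uses a complexity assumption.

\subsection{Our Techniques}

\textbf{Packing with a Larger Budget.} We use the framework of \cite{KMPS25}: a packing algorithm schedules as many jobs as it can within a budget, and passes the others to another copy of itself. Their packing algorithm schedules a $1/\log^2m$ fraction of the jobs. One logarithm comes from random activation thresholds, and the other from guessing how many jobs a machine will receive.

We keep their geometrically distributed thresholds and their coupling argument, but enlarge the budget and schedule a \emph{constant} fraction. Each possible guess becomes a separate ``bin'', and all bins compete for one budget. The guesses then matter only through the logarithm of the number of bins. We also change how the algorithm recovers from bad luck. It keeps its current load and doubles the budget for $f$ itself, instead of paying again in $f^{1/p}$. This saves a factor of $p$.

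\textbf{Symmetric Norms.} We pass to a norm in $O(\log m)$ dimensions and approximate it by a weighted $\ell_2$ norm using John's theorem, as \cite{CIS26} do for related machines. Each dimension gets its own packing algorithms. To avoid another logarithmic loss in choosing among them, we simulate them all. Each one may really use a random share of its bins, and this share grows with its simulated success.

\textbf{Lower Bounds.} In each stage we present a hard set cover instance that can be solved in any of several blocks of machines. The objective charges for a random block, which the optimum avoids. Arranging the blocks in a binary tree gives the known lower bounds for fractional problems \cite{ABFP13,ACP14,DEH17}, but needs exponentially many blocks in the number $T$ of stages. Hashing the history reduces this to $O(T^5)$ blocks, which is enough for Theorem~\ref{thm:p-lower}.

To obtain a symmetric norm we represent blocks by Top-$k$ norms at widely separated scales, as in the related-machines lower bound of \cite{CIS26}. There is room for only about $\log m$ scales, so the number of blocks determines the exponent. The recursive game of \cite{CIS26} gives the exponent $\log_4(3/2)\approx0.29$. We reach $1/2-o(1)$ with a multilevel hash in which each level depends only on choices made several levels higher.

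\subsection{Outline}

Section~\ref{sec:bins} solves the bin problem used by both algorithms, and Section~\ref{sec:reduction} reduces scheduling to packing. Sections~\ref{sec:p} and~\ref{sec:norm} prove Theorems~\ref{thm:p-upper} and~\ref{thm:sym-upper}. Section~\ref{sec:lower} proves the lower bounds.

\subsection{Further Related Work}

\textbf{Online optimization with norms.} Fractional covering and integral load balancing with symmetric norms were treated through supermodular approximations in \cite{KMS24}, and through a minimax argument in \cite{KMPS26}. Random activation for online coverage goes back to \cite{AAFL96}.

\textbf{Lower bounds for Set Cover.} Korman \cite{Kor04} proved an $\Omega(\log m\log n)$ bound for polynomial-time algorithms, assuming $\mathsf{NP}\not\subseteq\mathsf{BPP}$. Following work of Doron-Arad and Naor \cite{DN26}, Levin \cite{Lev26} proved it unconditionally up to a doubly logarithmic factor. We use Levin's instance when $m$ is small. For $m\ge n^{\Omega(1)}$ we need an instance without this loss. Appendix~\ref{app:sc} gives one, built on the binary tree amplification of Korman and Levin.

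\section{Warm-up: Opening Bins under a Budget}\label{sec:bins}

\subsection{Replacing Machines by Bins}

A \emph{bin} $e=(i,b,k)$ consists of a machine $i$, a height $b$, and an integer capacity $k\ge1$. It \emph{accepts} job $j$ if $p_{ij}<\infty$ and the value of $\phi_i$ on $k$ copies of $p_{ij}$ is at most $b$. It can hold any $k$ or fewer jobs that it accepts. By monotonicity and subadditivity of $\phi_i$, if jobs are placed in bins, then the load of a machine is at most the total height of its nonempty bins.

Conversely, one bin per machine captures a constant fraction of any schedule. The proof is the median argument of \cite[Lemma 3.8]{KMPS25}. Let $\cK_N$ be the set of numbers $1,2,4,\dots$ that lie in $[N/(8m),N]$, so that $|\cK_N|\le\log m+4$.

\begin{lemma}\label{lem:median}
Consider a schedule of $N$ jobs in which machine $i$ has load at most $b_i$. There is a collection of bins $(i,b_i,k_i)$ with $k_i\in\cK_N$, at most one for each machine used by the schedule, that can hold at least $N/8$ of these jobs.
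\end{lemma}
\begin{proof}
Let $n_i$ be the number of jobs on machine $i$. The machines with $n_i\ge N/(2m)$ have at least $N/2$ jobs in total. For each of them, let $k_i$ be the largest power of two that is at most $\lceil n_i/2\rceil$. Then $k_i\ge n_i/4$, so $k_i\in\cK_N$. Each of the $k_i$ smallest sizes on the machine is at most each of the $k_i$ largest. Hence $(i,b_i,k_i)$ accepts the $k_i$ smallest jobs.
\end{proof}

\subsection{Solving the Bin Problem}

\begin{definition}[Bin Opening]
We are given a collection $E$ of at most $M$ bins (repetitions allowed), prices $d_e\in(0,1/2]$, and a target $Q>0$. For each $A\subseteq E$ we are also given a set $\av(A)\subseteq E$ of \emph{available} bins, with $\av(A')\subseteq\av(A)$ whenever $A\subseteq A'$. The algorithm maintains a growing set $A$ of open bins, initially empty. It may open $e$ only if $e\in\av(A)$, and it must keep $d(A):=\sum_{e\in A}d_e\le1$. Each arriving job is placed in an open bin or rejected.
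\end{definition}

Let $K:=\lceil\log(4M)\rceil$, and let $k_e$ denote the capacity of $e$.

\begin{theorem}\label{thm:bins}
Suppose that for every set $A$ that can be opened under these rules, some $A^*\subseteq\av(A)$ with $d(A^*)\le1/(2K)$ can hold at least $Q$ of the input jobs. Then the number $X$ of jobs placed by Algorithm~\ref{alg:bins} satisfies $\E\min\{X,Q\}\ge Q/16$.
\end{theorem}

\begin{algorithm}[H]
\caption{Algorithm for Bin Opening}\label{alg:bins}
Discard the bins with $k_e<Qd_e$. For every other bin, independently draw $\tau_e\in\{0,\dots,K\}$ with $\Pr[\tau_e\le s]=2^{s-K}$. When a job arrives:
\begin{enumerate}
\item If some open bin accepts it and is not full, place it in the earliest opened such bin.
\item Otherwise, if $d(A)\le1/2$, \emph{offer} it in a fixed order to the unopened available bins that accept it. As soon as a bin $e$ has received more than $\tau_eQd_e$ offers in total, open $e$, place the job in it, and make no further offers of this job.
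\item If the job has not been placed, reject it.
\end{enumerate}
\end{algorithm}

The algorithm keeps $d(A)\le1$ because prices are at most $1/2$. Call a bin \emph{successful} if it is opened and ends with at least $Qd_e$ jobs. From now on $A$ denotes the final set of open bins.

\begin{claim}\label{cl:cheap}
If $d(A)\le1/2$, then $X\ge Q/4$.
\end{claim}
\begin{claim}\label{cl:success}
Every bin $e$ is successful with probability at least $\frac12(\Pr[e\in A]-2^{-K})$.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:bins}]
If $\Pr[d(A)\le1/2]\ge1/2$, then Claim~\ref{cl:cheap} suffices. Otherwise $\E\,d(A)\ge1/4$. Let $Z\le1$ be the total price of the successful bins. Then $\min\{X,Q\}\ge QZ$, and Claim~\ref{cl:success} gives $\E Z\ge\frac12(\frac14-2^{-K}\cdot\frac M2)\ge\frac1{16}$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:cheap}]
Fix a placement of at least $Q$ jobs in $A^*$, and let $J_e$ be the jobs it puts in $e$. Let $X_e$ be the number of jobs that the algorithm puts in $e$. We show that at most $KQd_e+X_e$ jobs of $J_e$ are rejected.

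If $e$ was discarded, then $|J_e|<Qd_e$. If $e$ ends up full, then $|J_e|\le X_e$. In the remaining case, every rejected job of $J_e$ arrived while $e$ was unopened. Since $e$ was always available and the total price never exceeded $1/2$, each such job was offered to $e$ without opening it. There are at most $KQd_e$ such offers.

Summing over $A^*$, at most $Q/2+X$ of these jobs are rejected. At most $X$ of them are placed, so $Q\le Q/2+2X$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:success}]
Assume that $e$ is not discarded. Fix all other thresholds and write $x=Qd_e$. Suppose that $e$ opens when $\tau_e=s+1$, where $s\ge0$. We show that it is successful when $\tau_e=s$.

The two executions agree until $e$ receives offer number $\lfloor sx\rfloor+1$, at which point $e$ opens under threshold $s$. Let $P$ be the bins opened before this moment. In both executions they have priority over all other bins, so they receive the same jobs until the end. Consider the jobs that make up offers number $\lfloor sx\rfloor+1,\dots,\lfloor(s+1)x\rfloor+1$ under threshold $s+1$. There are more than $x$ of them, $e$ accepts them, and $P$ does not take them. Under threshold $s$, bin $e$ has the highest priority after $P$, so it takes each of them unless it is full. Since $k_e\ge x$, it is successful.

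Thus, if $e$ opens for some threshold, it opens exactly for the thresholds $0,\dots,s^*$ for some $s^*$, and it is successful for those below $s^*$. If $s^*\ge1$, these carry half the probability of opening. If $s^*=0$, the probability of opening is $2^{-K}$. Averaging over the other thresholds proves the claim.
\end{proof}

\section{Reducing Generalized Scheduling to Packing a Batch}\label{sec:reduction}

In this section $f$ is monotone and convex, and $f^{1/p}$ is subadditive. This holds for monotone norms with $p=1$, and for every $p$-bounded function by \cite[Lemma 3.6]{KMPS25}. In the next definition, $y$ stands for the load already present, $W$ for the budget, and $H$ for the number of packing algorithms that share it.

\begin{definition}[Packability]\label{def:pack}
Let $\alpha\in(0,1]$ and $\rho\ge1$. The problem is \emph{$(\alpha,\rho)$-packable} if the following holds for all integers $N\in[n]$ and $H\ge1$, all $W>0$, and all $y\in\Rp^m$ with $f(y)\le W/2$. There is a randomized online algorithm, called an \emph{agent}, that schedules or rejects each of at most $N$ jobs, such that:
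\begin{enumerate}
\item[(i)] the load vector $z$ of the jobs it schedules always satisfies $f(y+Hz)\le W$;
\item[(ii)] on every sequence of exactly $N$ jobs whose optimum is at most $W/(\rho H)^p$, it schedules at least $\alpha N$ jobs in expectation.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:reduction}
If the problem is $(\alpha,\rho)$-packable, then it has an $O(\frac\rho\alpha\log n)^p$-competitive algorithm.
\end{theorem}

Let $D=\lceil\frac2\alpha\ln(8n)\rceil$, $H=24D$, and $\mu_h=n(1-\alpha/2)^h$. A \emph{run} with budget $W$ starts from the current load vector $y$, which must satisfy $f(y)\le W/2$. It has layers $0,\dots,D-1$, and jobs enter at layer $0$. Layer $h$ cuts the jobs it receives into consecutive batches of $N_h=\lceil\mu_h/2\rceil$ jobs. It gives each batch to a fresh agent with parameters $(N_h,H,W,y)$, and passes rejected jobs to the next layer. The run \emph{fails}, and stops, when a job is rejected by the last layer or when an $(H+1)$st agent is needed.

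\begin{lemma}\label{lem:run}
During a run the total cost is at most $W$. If $W\ge(\rho H)^p\,\OPT$, then the run fails with probability at most $1/4$ on any fixed suffix of the input.
\end{lemma}
\begin{proof}
Let $z^1,\dots,z^H$ be the load vectors of the agents, padded with zero vectors. The total load is at most $y+\sum_az^a$. By convexity, its cost is at most $\frac1H\sum_af(y+Hz^a)\le W$.

For the second statement, imagine that the run never stops. Let $n_h$ be the number of jobs that reach layer $h$, and let $n_D$ be the number rejected by the last layer. Conditioned on the earlier layers, the input of layer $h$ is fixed. All but at most $N_h-1\le\mu_h/2$ of its jobs lie in complete batches, and each batch has optimum at most $\OPT$. Therefore
\[
\E n_{h+1}\le(1-\alpha)\,\E n_h+\alpha\mu_h/2,
\]
and induction gives $\E n_h\le\mu_h$. In particular, $\Pr[n_D\ge1]\le1/8$. Layer $h$ uses at most $2n_h/\mu_h+1$ agents, so the expected total number of agents is at most $3D$. By Markov's inequality it exceeds $H$ with probability at most $1/8$.
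\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
As long as each arriving job has a machine on which it alone would cost zero, assign it there. The total cost remains zero, by subadditivity of $f^{1/p}$ and of the $\phi_i$. For the first job with no such machine, let $W_0>0$ be the least cost of scheduling it alone. Then $W_0\le\OPT$, and the current cost is at most $W_0$.

Now perform runs $s=1,2,\dots$ with budgets $W_s=2^sW_0$ and fresh randomness. Run $1$ begins with this job, and each later run begins with the job on which its predecessor failed. By Lemma~\ref{lem:run}, run $s$ starts with cost at most $W_s/2$, as required.

Let $s^*\ge1$ be the first index with $W_{s^*}\ge(\rho H)^p\OPT$. Run $s^*+t$ is started with probability at most $4^{-t}$. Hence all jobs are scheduled almost surely, and the expected cost is at most
\[
\sum_{t\ge0}4^{-t}W_{s^*+t}=2W_{s^*}\le4(\rho H)^p\,\OPT.\qedhere
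\]
\end{proof}

\section{\texorpdfstring{$p$}{p}-Bounded Aggregate Function}\label{sec:p}

Together with Theorem~\ref{thm:reduction}, the following result proves Theorem~\ref{thm:p-upper}.

\begin{theorem}\label{thm:p-pack}
If $f$ is $p$-bounded and the load functions are symmetric, then the problem is $(\frac1{128},O(p\log m))$-packable.
\end{theorem}

\subsection{The Agent}

Fix $N,H,W,y$ as in Definition~\ref{def:pack}, and set
\[
M=m^3(\log m+4),\qquad K=\lceil\log(4M)\rceil,\qquad\rho=32pK,\qquad B=\frac W{(\rho H)^p}.
\]
If $f(0)>B$, then (ii) is vacuous and the agent rejects all jobs. Otherwise let $\bar b_i=\sup\{b:f(b\be_i)\le B\}$, where $\be_i$ is the $i$th unit vector.\footnote{If $\bar b_i=\infty$, then $f$ does not depend on coordinate $i$, since $f(x+b\be_i)\le(1-\epsilon)f(\frac x{1-\epsilon})+\epsilon B$ for all $\epsilon\in(0,1)$. We then allow infinite heights on machine $i$ and ignore this coordinate when evaluating $f$.} For all $i,a,a'\in[m]$ and $k\in\cK_N$, create a bin $(i,a\bar b_i/m,k)$ with price $a'/(4Km)$. This gives at most $M$ bins.

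Write $g(z)=f(y+Hz)$ and $z(A)=\sum_{(i,b,k)\in A}b\be_i$. A bin $(i,b,k)$ with price $d$ belongs to $\av(A)$ if its price covers its current marginal cost:
\begin{equation}\label{eq:avail}
g(z(A)+b\be_i)-g(z(A))\le d\cdot W/2 .
\end{equation}
Because $\nabla f$ is monotone, $\av(A)$ shrinks as $A$ grows. The agent runs Algorithm~\ref{alg:bins} with target $Q=N/8$.

\subsection{Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:p-pack}]
Let $A$ be any set of bins that can be opened. Summing \eqref{eq:avail} over the openings gives $g(z(A))\le f(y)+d(A)W/2\le W$. The agent's load vector is at most $z(A)$, which proves (i).

For (ii), consider a schedule of the $N$ jobs with loads $\Lambda^*$ and $f(\Lambda^*)\le B$. Then $\Lambda_i^*\le\bar b_i$. Let $b_i$ be the smallest bin height on machine $i$ that is at least $\Lambda_i^*$, so that $b\le\Lambda^*+\bar b/m$. By convexity, $f(\bar b/m)\le\frac1m\sum_if(\bar b_i\be_i)\le B$. Subadditivity of $f^{1/p}$ now gives
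\[
f(Hb)^{1/p}\le2HB^{1/p}=2W^{1/p}/\rho .
\]
Let $z=z(A)$, $G=g(z)^{1/p}\le W^{1/p}$, and $\Delta_i=g(z+b_i\be_i)-g(z)$. Then
\[
\sum_i\Delta_i\ \le\ g(z+b)-g(z)\ \le\ \Big(G+\frac{2W^{1/p}}\rho\Big)^p-G^p\ \le\ W\Big(\Big(1+\frac2\rho\Big)^p-1\Big)\ \le\ \frac{4pW}\rho=\frac W{8K}.
\]
The first inequality follows from gradient monotonicity by adding the $b_i\be_i$ one at a time. The second is subadditivity. The third holds because the expression before it is nondecreasing in $G$, and the fourth uses $2p/\rho\le1$.

Round $2\Delta_i/W$ up to a positive multiple $d_i$ of $1/(4Km)$. Each $d_i$ is one of our prices, and $\sum_id_i\le\frac1{4K}+\frac1{4K}=\frac1{2K}$. Take the bins $(i,b_i,k_i)$ of Lemma~\ref{lem:median} with prices $d_i$. They satisfy \eqref{eq:avail} and can hold $N/8$ jobs. By Theorem~\ref{thm:bins}, the agent schedules at least $N/128$ jobs in expectation.
\end{proof}

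\section{Symmetric Norm Aggregate Function}\label{sec:norm}

Now let $f=\|\cdot\|$ be a symmetric norm, and let $L=\lfloor\log\min\{m,n\}\rfloor+1$. Theorem~\ref{thm:sym-upper} follows from the next result and Theorem~\ref{thm:reduction} with $p=1$.

\begin{theorem}\label{thm:sym-pack}
If $f$ is a symmetric norm and the load functions are symmetric, then the problem is $(\Omega(1),O(\sqrt L\log m))$-packable.
\end{theorem}

\subsection{Reducing the Dimension}

For $\ell\in\{0,\dots,L-1\}$, a \emph{rectangle} of class $\ell$ and height $b$ is a vector with at most $2^{\ell+1}$ entries equal to $b$ and all others zero. Let $\ones_r\in\R^m$ have $r$ leading ones followed by zeros. Define a norm on $\R^L$ by
\[
\Psi(t)=\Big\|\sum_\ell|t_\ell|\,\ones_{2^\ell}\Big\| .
\]

\begin{lemma}\label{lem:rect}
\begin{enumerate}
\item[(a)] Let $z\in\Rp^m$ have at most $\min\{m,n\}$ nonzero entries. There are a partition of its support into sets $I_\ell$ with $|I_\ell|\le2^{\ell+1}$, and a vector $t\in\Rp^L$, such that $z_i\le t_\ell$ for $i\in I_\ell$ and $\Psi(t)\le4\|z\|$.
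\item[(b)] If $z$ is a sum of rectangles, and those of class $\ell$ have total height $t_\ell$, then $\|z\|\le2\Psi(t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Round the positive entries up to powers of two, obtaining $\hat z\le2z$. Put an index $i$ of the support in $I_\ell$ if $2^\ell\le|\{i':\hat z_{i'}\ge\hat z_i\}|<2^{\ell+1}$. Looking at the smallest entry in $I_\ell$ shows that $|I_\ell|<2^{\ell+1}$. Let $t_\ell$ be the largest $\hat z_i$ with $i\in I_\ell$, or zero if $I_\ell$ is empty. The nonzero $t_\ell$ are distinct powers of two, and those with $2^\ell\ge r$ are at most the $r$th largest entry of $\hat z$. So coordinate $r$ of $\sum_\ell t_\ell\ones_{2^\ell}$ is at most twice that entry.

(b) Any $r$ entries of $z$ sum to at most $2\sum_\ell t_\ell\min\{r,2^\ell\}$. Thus $z$ is weakly majorized by $2\sum_\ell t_\ell\ones_{2^\ell}$. Symmetric norms are monotone under weak majorization of nonnegative vectors \cite{Bha97}.
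\end{proof}

John's theorem \cite{Joh48} states that a centrally symmetric convex body in $\R^L$ has a unique enclosing ellipsoid of minimum volume, and contains this ellipsoid scaled by $1/\sqrt L$. The unit ball of $\Psi$ is invariant under sign changes, so by uniqueness its ellipsoid is axis-parallel. Hence there are weights $w_\ell>0$ with
\begin{equation}\label{eq:john}
\Big(\sum_\ell w_\ell^2t_\ell^2\Big)^{1/2}\le\Psi(t)\le\sqrt L\,\Big(\sum_\ell w_\ell^2t_\ell^2\Big)^{1/2}.
\end{equation}

\subsection{The Agent}

Scale the norm and the budget so that $W/(\rho H)=1$, and take $\Psi$ and $w$ for the scaled norm. Then (i) holds whenever $\|z\|\le\rho/2$, and (ii) concerns sequences with optimum at most $1$. Set $M=m(\log m+4)$ and $K=\lceil\log(4M)\rceil$. Note that $K\ge\log m+4\ge L$.

If a job alone has load zero on some machine, the agent puts it there, which changes no load. All other jobs go through a fixed sequence of independent \emph{subagents}, until one of them schedules the job or all have passed it on. There is one subagent $(\ell,\nu)$ for each class $\ell$ and each power of two $\nu\in[\frac1{16L},1]$. With $N_\nu=\lceil\nu N\rceil$, it works as follows.

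\begin{algorithm}[H]
\caption{Subagent $(\ell,\nu)$}
\begin{enumerate}
\item Simulate Algorithm~\ref{alg:bins} with target $N_\nu/8$ and bins $(i,16\sqrt\nu/w_\ell,k)$ for $i\in[m]$ and $k\in\cK_{N_\nu}$. All bins have price $1/(2^{\ell+2}K)$ and are always available. End the simulation once it has placed $N_\nu$ jobs.
\item When the simulation opens a bin, give it the first of $3K$ colors that has fewer than $2^{\ell+1}$ bins and no bin on the same machine.
\item Rank the colors by an independent uniformly random permutation, drawn at the start. Schedule the $x$th job placed by the simulation, on the machine of its bin, if the color of that bin has rank at most $\lceil3K(x/N_\nu)^2\rceil$. Pass on all other jobs.
\end{enumerate}
\end{algorithm}

Step 3 does not affect the simulation. In Step 2 a color always exists: at most $2K\cdot2^{\ell+1}$ bins are opened, so fewer than $2K$ colors are full, and each machine has at most $K$ bins. The bins of one color form a rectangle of class $\ell$.

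\subsection{Analysis}

Let $z$ be the final load vector of this procedure, and let $\beta=128^{-3}/3$.

\begin{claim}\label{cl:cost}
On every sequence of at most $N$ jobs, $\E\|z\|\le CK\sqrt L$ for an absolute constant $C$.
\end{claim}
\begin{claim}\label{cl:value}
On every sequence of $N$ jobs with optimum at most $1$, at least $\beta N/8$ jobs are scheduled in expectation.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:sym-pack}]
Set $\rho=32CK\sqrt L/\beta$. The agent follows the procedure until an assignment would push the norm of its load above $\rho/2$, and from then on rejects all jobs. This ensures (i). By Claim~\ref{cl:cost} it happens with probability at most $\beta/16$, and it loses at most $N$ jobs. By Claim~\ref{cl:value}, (ii) holds with $\alpha=\beta/16$.
\end{proof}

Both claims rest on one inequality. Suppose that the simulation of subagent $(\ell,\nu)$ places $\xi_{\ell,\nu}N_\nu$ jobs, and that the subagent schedules $Y_{\ell,\nu}$ jobs. Its input and its simulation are independent of its ranking of the colors. Therefore
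\begin{equation}\label{eq:cube}
\E[Y_{\ell,\nu}\mid\text{input, simulation}]\ \ge\sum_{x=1}^{\xi_{\ell,\nu}N_\nu}\Big(\frac x{N_\nu}\Big)^2\ \ge\ \frac{\nu N}3\,\xi_{\ell,\nu}^3 .
\end{equation}

\begin{proof}[Proof of Claim~\ref{cl:cost}]
Let $S_\ell=\sum_\nu\nu\xi_{\ell,\nu}^3$. At most $N$ jobs are scheduled, so \eqref{eq:cube} gives $\E\sum_\ell S_\ell\le3$. Subagent $(\ell,\nu)$ uses at most $3K\xi_{\ell,\nu}^2+1$ colors, and $\xi_{\ell,\nu}^2\le\min\{1,(S_\ell/\nu)^{2/3}\}$. Thus $z$ is dominated by a sum of rectangles whose total height $t_\ell$ in class $\ell$ satisfies
\[
w_\ell t_\ell\ \le\ 16\sum_\nu\sqrt\nu+48K\sum_\nu\min\big\{\nu^{1/2},\,S_\ell^{2/3}\nu^{-1/6}\big\}\ =\ O\big(1+K\sqrt{S_\ell}\big).
\]
Here we split the last sum at $\nu=S_\ell$ into two geometric series. By Lemma~\ref{lem:rect}(b) and \eqref{eq:john}, we get $\|z\|=O\big(L+K\sqrt L\,(\sum_\ell S_\ell)^{1/2}\big)$. Jensen's inequality and $L\le K$ finish the proof.
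\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:value}]
Apply Lemma~\ref{lem:rect}(a) to the loads of an optimal schedule, obtaining $I_\ell$ and $t_\ell$. By \eqref{eq:john}, $\sum_\ell w_\ell^2t_\ell^2\le16$. So the numbers $\nu_\ell=\max\{w_\ell^2t_\ell^2/256,\ 1/(16L)\}$ sum to at most $1/8$. Let $J_\ell$ be the jobs that the optimum puts on $I_\ell$, and let $R_\ell$ be the number of them that we reject. Jobs on machines with optimal load zero are never rejected, so $\sum_\ell R_\ell$ counts all rejected jobs.

Fix a subagent $(\ell,\nu)$ with $\nu\ge\nu_\ell$. Its bins have height at least $t_\ell$. Consider the event that at least $N_\nu$ jobs of $J_\ell$ are passed on by all earlier subagents. This event is determined by those subagents, and it holds whenever $R_\ell\ge\nu N$. On this event, apply Lemma~\ref{lem:median} to $N_\nu$ of these jobs. It gives at most $2^{\ell+1}$ bins, of total price at most $1/(2K)$, that can hold $N_\nu/8$ jobs. By Theorem~\ref{thm:bins}, the conditional expectation of $\xi_{\ell,\nu}$ is at least $1/128$. Jensen's inequality and \eqref{eq:cube} now give
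\[
\E Y_{\ell,\nu}\ge\beta\,\nu N\cdot\Pr[R_\ell\ge\nu N].
\]
The powers of two in $[\nu_\ell,R_\ell/N]$ sum to at least $R_\ell/(2N)-\nu_\ell$. Summing over $\ell$ and $\nu$, the expected number of scheduled jobs is at least $\beta(\frac12\E\sum_\ell R_\ell-\frac N8)$. If $\E\sum_\ell R_\ell\ge N/2$, this is at least $\beta N/8$. Otherwise at least $N/2$ jobs are scheduled in expectation.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

We construct distributions over inputs, so it suffices to consider deterministic algorithms. All machines use the $\ell_\infty$ norm, and instances are padded to the required size with unusable machines and repeated jobs.

Consider a distribution over unweighted Online Set Cover instances with $m_0$ sets and at most $n_0$ elements, each of which has a cover of size at most $s$. We call it \emph{$\gamma$-hard} if the number $\ALG$ of sets bought by any online algorithm satisfies $\E\,\ALG\ge\gamma s$. The following lemma is proved in Appendix~\ref{app:sc}.

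\begin{lemma}\label{lem:sc}
Let $m,n$ be sufficiently large with $\log m\le n^{1/4}$. There are an integer $R=\Theta(\log m\cdot\log\min\{m,n\})$ with $R\le\log^2m$, and a distribution as above with $m_0\le\sqrt m$ and $n_0\le\sqrt n$, such that every online algorithm has $\E\min\{\ALG,Rs\}\ge Rs/50$.
\end{lemma}

\subsection{\texorpdfstring{$p$}{p}-Bounded Functions}

\begin{lemma}\label{lem:amplify}
Suppose there is a $\gamma$-hard distribution with $m_0$ sets and at most $n_0$ elements. Let $p\ge1$ and $T=\lceil p\rceil$. Then for some $p$-bounded $f$, Online Set Cover with at most $8T^5m_0$ sets and $2T^3n_0$ elements has competitive ratio at least $(p\gamma/16)^p$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:p-lower}]
The bound on $p$ gives $8T^5\le\sqrt{\min\{m,n\}}$. So we may apply Lemma~\ref{lem:amplify} to any hard distribution with $m_0\le\sqrt m$ and $n_0\le\sqrt n$. Lemma~\ref{lem:sc} gives the first term of the maximum.

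For the second term we use \cite[Lemmas 3.1 and 4.1]{Lev26}. For all integers $k\ge2$ and $q\ge1$, they give a $\frac{q(k+1)}{16}$-hard distribution with at most $(1024k^2)^q$ sets and at most $qk4^k$ elements. Take $k=\lfloor\frac{\log n}{16}\rfloor$ and $q=\lfloor\frac{\log m}{2\log(1024k^2)}\rfloor$. Our assumptions on $m$ ensure that $1\le q\le n^{1/4}$, so the size bounds hold.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:amplify}]
Choose a prime $q\in[T^2,2T^2]$. For $\sigma\in\{0,1\}^T$ and $t\in[T]$, define the polynomial $P_{\sigma,t}(\lambda)=\sum_{u<t}\sigma_u\lambda^{u-1}$ over $\F_q$. A \emph{label} is an element of $[T]\times\F_q\times\F_q\times\{0,1\}$. Let
\[
U(\sigma)=\{(t,\lambda,P_{\sigma,t}(\lambda),\sigma_t)\}_{t,\lambda},\qquad V(\sigma)=\{(t,\lambda,P_{\sigma,t}(\lambda),1-\sigma_t)\}_{t,\lambda}.
\]
For all $\sigma,\sigma'$ we have
\begin{equation}\label{eq:overlap}
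|U(\sigma)\cap V(\sigma')|\le q+T^2\le2q .
\end{equation}
Indeed, a common label requires $\sigma_t\ne\sigma'_t$. The first such $t$ contributes $q$ labels. For every later $t$ the two polynomials are distinct, so they agree on at most $T$ points.

Each label gets a block of $m_0$ machines of unit cost, one for each set of the hard distribution. Write $y(V)$ for the total load on the blocks with labels in $V$, and define
\[
f(y)=\sum_{\sigma'\in\{0,1\}^T}y(V(\sigma'))^p .
\]
This is a sum of $p$th powers of nonnegative linear functions, so it is $p$-bounded.

Draw $\sigma$ uniformly. In stage $t=1,\dots,T$, present an independent hard instance for each $\lambda\in\F_q$ in turn. An element may be assigned to the machine of any set containing it, in either of the blocks $(t,\lambda,P_{\sigma,t}(\lambda),0)$ and $(t,\lambda,P_{\sigma,t}(\lambda),1)$.

Offline, we use at most $s$ machines in each block of $U(\sigma)$. By \eqref{eq:overlap} and $T\le2p$, this gives $\OPT\le2^T(2qs)^p\le(8qs)^p$. Online, the machines used in the two blocks for $(t,\lambda)$ define an online cover, so their expected number is at least $\gamma s$. The bit $\sigma_t$ is independent of the input up to the end of stage $t$. Hence in expectation half of these machines lie in the block of $V(\sigma)$, and
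\[
\E f(\Lambda)^{1/p}\ \ge\ \E\,\Lambda(V(\sigma))\ \ge\ Tq\gamma s/2 .
\]
By Jensen's inequality, the competitive ratio is at least $(T\gamma/16)^p$.
\end{proof}

\begin{remark}\label{rem:asym}\normalfont
The same labels show that symmetric load functions are needed in Theorem~\ref{thm:p-upper}. Take any $T$, two machines $c\in\{0,1\}$, and $f(y)=y_0+y_1$. The $n=Tq^2$ jobs $(t,\lambda,v)$ arrive in lexicographic order. A job has size $1$ on both machines if $v=P_{\sigma,t}(\lambda)$, and size $0$ otherwise. Machine $c$ uses the monotone norm $\|x\|_\infty+\max_{\sigma'}\sum_{(t,\lambda,v,c)\in V(\sigma')}|x_{t,\lambda,v}|$. Sending stage $t$ to machine $\sigma_t$ costs at most $4q+2$, while every online algorithm pays at least $Tq/2$ in expectation. The ratio is $\Omega(n^{1/5})$.
\end{remark}

\subsection{Symmetric Norms}

Here we need a system with $T$ stages and only $T^2$ labels.

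\begin{lemma}\label{lem:design}
Let $r\ge3$ be an integer, $k=r^2$, and $T=2^{r^3}$. There are $T^2$ labels, partitioned among $T$ stages, and a random variable $\sigma$ with finite range, with the following properties. For each stage $t$, the value of $\sigma$ determines a set $S_t(\sigma)$ of $2^k$ labels of that stage, and two labels $u_t(\sigma),v_t(\sigma)\in S_t(\sigma)$. Moreover:
\begin{enumerate}
\item[(a)] conditioned on $S_1(\sigma),\dots,S_t(\sigma)$, the label $v_t(\sigma)$ is uniform in $S_t(\sigma)$;
\item[(b)] for all values $\sigma,\sigma'$, at most $(6k)^k$ stages satisfy $u_t(\sigma)=v_t(\sigma')$.
\end{enumerate}
\end{lemma}

We first deduce the theorem, and prove the lemma in Section~\ref{sec:design}.

\begin{proof}[Proof of Theorem~\ref{thm:sym-lower}]
Take $R=\Theta(\log^2n)$, $s$, and the distribution of Lemma~\ref{lem:sc} with $m=n$. Apply Lemma~\ref{lem:design} with the largest $r$ for which $L:=T^2\le\frac{\log n}{20\log\log n}$. Number the labels $1,\dots,L$ and set $\Gamma=RL$. Then $\Gamma\le\log^3n$, so $\Gamma^{2L}\le n^{0.3}$.

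\textbf{Instance.} Label $\ell$ gets $\Gamma^{2\ell}$ blocks of $m_0$ machines, each of cost $\Gamma^{-\ell}$. There are $\Gamma^{2L}$ \emph{tracks}, and for each label they are divided evenly among its blocks. Draw $\sigma$, and in stage $t$ draw an independent hard instance. Each of its elements produces one job per track. The job may be assigned to the machine of any set containing the element, in the block of its track for any label in $S_t(\sigma)$. There are at most $2n^{0.8}$ machines and $Tn^{0.8}$ jobs, and both numbers are below $n$.

Let $\Top_j(y)$ be the sum of the $j$ largest absolute values of entries of $y$, or of all of them if $j>m$. The objective is the symmetric norm
\[
\|y\|=\max_{\sigma'}\sum_{t=1}^T\psi_{v_t(\sigma')}(y),\qquad\text{where}\quad\psi_\ell(y)=\frac{\Top_{Rs\Gamma^{2\ell}}(y)}{s\Gamma^\ell}.
\]

\textbf{Offline cost.} In stage $t$, use a cover of size at most $s$ in every block of the label $\ell=u_t(\sigma)$. This adds a load vector $y^\ell$ with at most $s\Gamma^{2\ell}$ nonzero entries, each equal to $\Gamma^{-\ell}$. For every label $\ell'$,
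\[
\psi_{\ell'}(y^\ell)\le\min\{\Gamma^{\ell-\ell'},\ R\Gamma^{\ell'-\ell}\}.
\]
This is at most $1$ if $\ell'=\ell$, and at most $R/\Gamma=1/T^2$ otherwise. The triangle inequality and property (b) give $\OPT\le(6k)^k+1$.

\textbf{Online cost.} Suppose that the algorithm uses $a_\ell\cdot s\Gamma^{2\ell}$ machines of label $\ell$. Then $\psi_\ell(\Lambda)\ge\min\{a_\ell,R\}$. Fix a stage $t$. For a track $\theta$, let $A_\theta$ be the total number of used machines in its blocks for the labels in $S_t(\sigma)$. The average of $A_\theta/s$ over the tracks equals $\sum_{\ell\in S_t(\sigma)}a_\ell$. Therefore
\[
\sum_{\ell\in S_t(\sigma)}\min\{a_\ell,R\}\ \ge\ \min\Big\{\sum_{\ell\in S_t(\sigma)}a_\ell,\ R\Big\}\ \ge\ \frac1{\Gamma^{2L}}\sum_\theta\min\Big\{\frac{A_\theta}s,R\Big\}.
\]
The assignments on track $\theta$ define an online cover with at most $A_\theta$ sets. By Lemma~\ref{lem:sc}, the right side has expectation at least $R/50$.

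The input up to the end of stage $t$ depends on $\sigma$ only through $S_1(\sigma),\dots,S_t(\sigma)$, and it determines $a_\ell$ for $\ell\in S_t(\sigma)$. So property (a) gives $\E\,\psi_{v_t(\sigma)}(\Lambda)\ge2^{-k}R/50$. Taking $\sigma'=\sigma$ in the norm, we obtain $\E\|\Lambda\|\ge2^{-k}TR/50$.

The competitive ratio is thus at least $TR/(100(12k)^k)=TR\cdot2^{-O(r^2\log r)}$. By the choice of $r$, we have $r=\Theta((\log\log n)^{1/3})$ and $T\ge\sqrt{\log n}\cdot2^{-O(r^2)}$. The theorem follows.
\end{proof}

\subsection{Hashing with a Delay: Proof of Lemma~\ref{lem:design}}\label{sec:design}

Let $B=2^r$, so that $B^r=2^k$ and $B^k=T$. We start with the hash function.

\begin{claim}\label{cl:hash}
There is a function $h:\{0,1\}^{kB}\times[B]^r\to[B]$ such that for all $\eta\ne\eta'$ and all $D\subseteq[B]^{r-1}$,
\[
|\{a\in D\times[B]:h(\eta,a)=h(\eta',a)\}|\le k|D|+2kB .
\]
\end{claim}
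\begin{proof}
Choose $h$ uniformly at random. Fix $\eta\ne\eta'$ and a set $D$ of size $d\ge1$, and let $Z$ be the left side. Then $\E2^Z=(1+1/B)^{Bd}\le3^d$, so the bound fails with probability at most $3^d2^{-kd-2kB}$. There are at most $2^{2kB}$ pairs $\eta,\eta'$, and at most $B^{(r-1)d}=2^{kd}B^{-d}$ sets of size $d$. Since $B\ge8$, the total failure probability is at most $\sum_{d\ge1}(3/B)^d<1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:design}]
The stages are the leaves, from left to right, of a complete $B$-ary tree of depth $k$. The variable $\sigma$ assigns an independent fair bit to every node other than the root.

The \emph{history} $\eta_x(\sigma)\in\{0,1\}^{kB}$ of a node $x$ lists the bits of all left siblings of $x$ and of all left siblings of its ancestors. It is indexed by depth and sibling position, with zeros in the unused positions. A node $x'$ at depth $j>r$ has the \emph{digit} $h(\eta_x(\sigma),a)$, where $x$ is its ancestor at depth $j-r$ and $a\in[B]^r$ describes the path from $x$ to $x'$.

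A label consists of a leaf, a string of $k-r$ digits, and a string $c\in\{0,1\}^k$. There are $T\cdot B^{k-r}\cdot2^k=T^2$ labels. The set $S_t(\sigma)$ consists of the labels with leaf $t$, the digits along the path to $t$, and arbitrary $c$. In $u_t(\sigma)$, the string $c$ lists the bits along this path. In $v_t(\sigma)$, it lists their complements.

\textbf{Property (a).} The sets $S_1(\sigma),\dots,S_t(\sigma)$ depend only on bits of nodes whose leaves all lie strictly to the left of $t$. So they are independent of the $k$ bits on the path to $t$.

\textbf{Property (b).} Fix $\sigma,\sigma'$. Let $\mathcal T$ be the union of the paths from the root to the leaves $t$ with $u_t(\sigma)=v_t(\sigma')$, and let $n_j$ be its number of nodes at depth $j$. Every nonroot node of $\mathcal T$ has different bits under $\sigma$ and $\sigma'$. Every node of $\mathcal T$ at depth greater than $r$ has the same digit under both.

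Suppose that $x\in\mathcal T$ is not the leftmost node of $\mathcal T$ at its depth. Then $x$ or one of its ancestors has a left sibling in $\mathcal T$, so $\eta_x(\sigma)\ne\eta_x(\sigma')$.

For $j>r$, we count the nodes of $\mathcal T$ at depth $j$ according to their ancestor $x$ at depth $j-r$. The leftmost $x$ contributes at most $B^r=2^k$. For every other $x$, apply Claim~\ref{cl:hash} with $D$ the set of its descendants in $\mathcal T$ at depth $j-1$. Summing over $x$ gives
\[
n_j\le2^k+k\,n_{j-1}+2kB\,n_{j-r}.
\]
We show by induction that $n_j\le2^k(3k)^j$. For $j\le r$ we have $n_j\le B^r=2^k$. For $j>r$, each of the three terms above is at most $\frac132^k(3k)^j$; for the last term this uses $6kB\le(3k)^r$. Taking $j=k$ gives $n_k\le(6k)^k$.
\end{proof}

\appendix

\section{A Hard Distribution for Set Cover: Proof of Lemma~\ref{lem:sc}}\label{app:sc}

The hidden cover consists of the evaluations of random bilinear maps. Each round reveals one coefficient, which is the sum of four evaluations, as in the standard local decoding of Reed--Muller codes. Following \cite{Kor04,Lev26}, each set also carries a path in a binary tree, so that half of the useful sets can be made useless after each phase.

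Let $k=\lfloor\frac1{32}\log\min\{m,n\}\rfloor$ and $q=\lfloor\frac{\log m}{14k}\rfloor$. Set $R=k^2q$ and $s=4^k$. Then $R$ has the claimed order, and $R\le\log^2m$.

\textbf{Sets.} A set is a tuple $(x,y_1,\dots,y_q,\pi)$ with $x\in\F_2^k\times\F_2^k$, each $y_g\in\F_2^{4k}$, and $\pi\in\{0,1\}^{qk}$. There are at most $2^{7kq}\le\sqrt m$ sets.

\textbf{Elements.} Draw $\pi^*\in\{0,1\}^{qk}$ and vectors $z_{gab}\in\F_2^{4k}$, for $g\in[q]$ and $a,b\in[k]$, independently and uniformly. There is one round for each triple $(g,a,b)$, in lexicographic order. The $k$ rounds with the same $(g,a)$ form a \emph{phase}. A set is \emph{live} in the $j$th phase if its string $\pi$ agrees with $\pi^*$ in the first $j-1$ positions.

In round $(g,a,b)$, partition $\F_2^k\times\F_2^k$ into $s/4$ \emph{squares}, namely the cosets of the span of $(\be_a,0)$ and $(0,\be_b)$. One element arrives for each square $C$ and each linear functional $h:\F_2^{4k}\to\F_2$ with $h(z_{gab})=1$. It belongs to the live sets with $x\in C$ and $h(y_g)=1$. There are at most $qk^24^k2^{4k}\le q2^{8k}\le\sqrt n$ elements.

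\textbf{Offline cost.} For each $x=(x',x'')$, take the set with $\pi=\pi^*$ and $y_g=\sum_{a,b}x'_ax''_bz_{gab}$ for all $g$. These $s$ sets are always live. In round $(g,a,b)$, their four values of $y_g$ on any square sum to $z_{gab}$. So if $h(z_{gab})=1$, one of the four has $h(y_g)=1$, and the element is covered.

\textbf{Online cost.} Fix a deterministic algorithm and a phase. Call a square \emph{light} if, at the start of its round, the algorithm owns at most $k$ live sets with $x$ in that square. The vector $z_{gab}$ is independent of the earlier rounds, so it lies in the span of their components $y_g$ with probability at most $2^{-3k}$. If it does not, then some $h$ vanishes on this span and has $h(z_{gab})=1$. The algorithm must then buy a new live set in the square.

By a union bound, with probability at least $1-k\cdot\frac s4\cdot2^{-3k}\ge\frac34$, every light square of the phase forces a purchase. In that case the algorithm owns at least $ks/8$ live sets at the end of the phase. Otherwise, in each of the $k$ rounds at least $s/8$ of the $s/4$ squares would be light, and the phase would force $ks/8$ purchases of live sets after all.

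The next bit of $\pi^*$ is independent of the input so far. With probability at least $1/2$, it disagrees with the corresponding bit of at least half of these sets. Thus for each $j\in[qk]$, with probability at least $3/8$, the algorithm owns at least $ks/16$ sets whose string first differs from $\pi^*$ in position $j$. These families are disjoint for different $j$, and $qk\cdot ks/16\le Rs$. Hence
\[
\E\min\{\ALG,Rs\}\ \ge\ qk\cdot\frac38\cdot\frac{ks}{16}\ \ge\ \frac{Rs}{50},
\]
which proves the lemma. \qed

\begin{small}
\begin{thebibliography}{AAABN09}

\bibitem[AAABN09]{AAABN09} N.~Alon, B.~Awerbuch, Y.~Azar, N.~Buchbinder, and J.~Naor. The online set cover problem. \emph{SIAM J. Comput.}, 39(2), 2009.

\bibitem[AAFL96]{AAFL96} B.~Awerbuch, Y.~Azar, A.~Fiat, and T.~Leighton. Making commitments in the face of uncertainty: How to pick a winner almost every time. In \emph{STOC}, 1996.

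\bibitem[AAFPW97]{AAFPW97} J.~Aspnes, Y.~Azar, A.~Fiat, S.~Plotkin, and O.~Waarts. On-line routing of virtual circuits with applications to load balancing and machine scheduling. \emph{J. ACM}, 44(3), 1997.

\bibitem[ABC+16]{ABC16} Y.~Azar, N.~Buchbinder, T-H.~H. Chan, S.~Chen, I.~R. Cohen, A.~Gupta, Z.~Huang, N.~Kang, V.~Nagarajan, J.~Naor, and D.~Panigrahi. Online algorithms for covering and packing problems with convex objectives. In \emph{FOCS}, 2016.

\bibitem[ABFP13]{ABFP13} Y.~Azar, U.~Bhaskar, L.~Fleischer, and D.~Panigrahi. Online mixed packing and covering. In \emph{SODA}, 2013.

\bibitem[ACP14]{ACP14} Y.~Azar, I.~R. Cohen, and D.~Panigrahi. Online covering with convex objectives and applications. arXiv:1412.3507, 2014.

\bibitem[ANR95]{ANR95} Y.~Azar, J.~Naor, and R.~Rom. The competitiveness of on-line assignments. \emph{J. Algorithms}, 18(2), 1995.

\bibitem[Bha97]{Bha97} R.~Bhatia. \emph{Matrix Analysis}. Springer, 1997.

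\bibitem[CIS26]{CIS26} Q.~Chen, S.~Im, and S.~Sirri. Online load balancing under symmetric norms. arXiv:2612.37579, 2026.

\bibitem[DEH+17]{DEH17} S.~Dehghani, S.~Ehsani, M.~Hajiaghayi, V.~Liaghat, H.~R\"acke, and S.~Seddighin. Online weighted degree-bounded Steiner networks via novel online mixed packing/covering. arXiv:1704.05811, 2017.

\bibitem[DLR23]{DLR23} S.~Deng, J.~Li, and Y.~Rabani. Generalized unrelated machine scheduling problem. In \emph{SODA}, 2023.

\bibitem[DN26]{DN26} I.~Doron-Arad and J.~Naor. A tight $\widetilde\Omega(\sqrt m)$ information-theoretic lower bound for randomized online set cover. arXiv:2609.12183, 2026.

\bibitem[Joh48]{Joh48} F.~John. Extremum problems with inequalities as subsidiary conditions. In \emph{Studies and Essays Presented to R. Courant on his 60th Birthday}. Interscience, 1948.

\bibitem[KMPS25]{KMPS25} T.~Kesselheim, M.~Molinaro, K.~Patton, and S.~Singla. Integral online algorithms for set cover and load balancing with convex objectives. In \emph{FOCS}, 2025. arXiv:2508.18383.

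\bibitem[KMPS26]{KMPS26} T.~Kesselheim, M.~Molinaro, K.~Patton, and S.~Singla. Online algorithms via minimax and posterior matching. arXiv:2608.01616, 2026.

\bibitem[KMS24]{KMS24} T.~Kesselheim, M.~Molinaro, and S.~Singla. Supermodular approximation of norms and applications. In \emph{STOC}, 2024.

\bibitem[Kor04]{Kor04} S.~Korman. On the use of randomization in the online set cover problem. Master's thesis, Weizmann Institute of Science, 2004.

\bibitem[Lev26]{Lev26} R.~Levin. An $\tilde\Omega(\log n\log m)$ information-theoretic lower bound for randomized online set cover. arXiv:2609.20610, 2026.

\end{thebibliography}
\end{small}

\end{document}
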